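# The art gallery problem parameterized by the number of reflex vertices: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannopoulos asked in 2016 whether guarding a simple polygon is fixed-parameter tractable (FPT) in the number r of reflex vertices. Three of the nine standard variants were known to be FPT. We settle the other six. Five, including the classical art gallery problem, are W[1]-hard, while guarding the boundary from the boundary is FPT. We also prove a tight lower bound under the Exponential Time Hypothesis (ETH) for guarding a simple polygon with k point guards.

## 1. Introduction

Let P be a closed simple polygon with n rational vertices, of which r are reflex. Let N be its bit length. Two points *see* each other if the segment between them lies in P. For X, Y ∈ {Vertex, Boundary, Point}, the **X-Y Art Gallery** problem asks whether k guards of type X can see all points of type Y. Point-Point is the classical problem. The reflex vertices of a nonconvex polygon guard it, so only k < r is of interest.

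### Previous results

- Point-Point can be solved in time n^{O(k)} (Sharir, see [5]).
- Bonnet and Miltzow [3] proved that Point-Point and Vertex-Point are W[1]-hard in k. Under ETH they excluded time f(k)n^{o(k/log k)}.
- Giannopoulos then asked about the larger parameter r (see [2]). Agrawal, Knudsen, Lokshtanov, Saurabh and Zehavi [2] solved Vertex-Vertex in time r^{O(r²)}n^{O(1)}, and showed that Vertex-Boundary and Boundary-Vertex are FPT. They stated Vertex-Point and Point-Vertex as open problems. The four variants without "Vertex" also remained unresolved.
- Hengeveld and Miltzow [7] gave an FPT algorithm in r for Point-Point under an extra assumption, vision stability.
- Point-Point, Boundary-Point and Point-Boundary are ∃ℝ-complete [1, 12]. Stade [13] placed Boundary-Boundary in NP. His reduction guesses the edge containing each guard, so it does not give an FPT algorithm.

### New results

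**Theorem 1.** If X = Point or Y = Point, then X-Y Art Gallery is W[1]-hard parameterized by r. Under ETH it has no f(r)N^{o(r/log r)} algorithm for any computable f.

**Theorem 2.** Under ETH, none of Point-Point, Point-Boundary and Boundary-Point has an f(r)N^{o(r)} algorithm or an f(k)N^{o(k)} algorithm.

**Theorem 3.** Boundary-Boundary can be solved in time r^{O(r²)}N^{O(1)} on a Turing machine.

The classification is therefore as follows, with new entries in bold.

| guards \ targets | Vertex | Boundary | Point |
|---|---|---|---|
| Vertex | FPT [2] | FPT [2] | **W[1]-hard** |
| Boundary | FPT [2] | **FPT** | **W[1]-hard** |
| Point | **W[1]-hard** | **W[1]-hard** | **W[1]-hard** |

For the classical problem, Theorem 2 removes the log k loss in [3] and matches the n^{O(k)} upper bound.

### Method

Robson, Spalding-Jamieson and Zheng [11] solved the contiguous art gallery problem by describing the passage from one guard to the next as a monotone piecewise Möbius (linear rational) map. Such maps are closed under composition, and their numbers of pieces only add.

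We use this idea in two ways. For the algorithm, it keeps variable elimination cheap. For hardness, we compose three convex walls and two Möbius maps into a map that lies below the identity and has a prescribed finite set of fixed points. Thus O(1) reflex vertices can store an arbitrarily long list.

Pockets shared by two guards, and addition by three shadow lines, go back to [1]; see also [12]. The algorithm also draws on the guessing scheme of [2] and the two-variable formulation of [13].

## 2. From circulations to Möbius inequalities

### 2.1 List circulations

An instance of *List Circulation* has a loopless directed multigraph G with m arcs, in which every vertex has (indegree, outdegree) equal to (2,1) or (1,2). It also has a positive integer M. Some arcs a are *listed* and carry a nonempty explicit list D_a ⊆ {0,…,M}.

A *solution* is a real circulation whose value on each listed arc belongs to its list. We use two families of instances. In both, every solution has all its values in [0,M].

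**Family I.** Take a Subset Sum instance with s positive integers of total M and target τ ≤ M. Split the integers into j ≥ 2 nearly equal groups (compare [10]).

Take a binary tree of j−1 splitting vertices and a binary tree of j−1 merging vertices. Join the j outputs of the first to the j inputs of the second. The list of the i-th joining arc consists of the subset sums of the i-th group. Add a return arc between the roots, with list {τ}.

This instance is solvable exactly when the Subset Sum instance is. It has m = 3j−3, and its lists have size at most 2^{⌈s/j⌉}.

**Family II.** Take a constraint satisfaction problem (CSP) with j nonempty binary constraints over {0,…,q−1}. Replace each constraint R(u,w) by u′ = u and R(u′,w), where u′ is a new variable. Every constraint now involves one new and one old variable.

For each constraint c, create an arc c⁻→c⁺. Its list consists of the numbers α+qβ, where (α,β) is an allowed pair of values for its new and old variable. For each variable, order its constraints cyclically, and join c⁺ to d⁻ whenever d follows c. These arcs have list {0,…,q−1} for a new variable and q·{0,…,q−1} for an old one.

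By uniqueness of base-q digits, solutions correspond to satisfying assignments. Here m = 6j, M = q², and every arc is listed.

### 2.2 The inequalities

Replace each arc a by a directed path of three *edges* a₁, a₂, a₃. The two new vertices are the first and second *joint* of a. The old vertices are *branch nodes*. Joints and branch nodes are both called *nodes*.

Let γ > 0 satisfy γM ≤ 1/100, and put μ(u) = u/(1+u). Each edge e gets a function φ_e. On the edges of an unlisted arc it is the identity. For a listed arc, put

$$\varphi_{a_1}(t)=2t,\qquad \varphi_{a_2}(t)=t/2,\qquad \varphi_{a_3}(t)=\max_{d\in\gamma D_a}\big((1+d)^2t-d^2\big).$$

All these functions are convex and piecewise linear, with slopes in [1/2, 2]. Define

$$F_a=\varphi_{a_3}\circ\mu^{-1}\circ\varphi_{a_2}\circ\mu\circ\varphi_{a_1}.$$

For an unlisted arc, F_a is the identity. For a listed arc, the first four maps applied send x to x/(1+x). Since (1+d)²x/(1+x) − d² = x − (x−d)²/(1+x), we obtain the key identity

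$$F_a(x)=x-\frac{\operatorname{dist}(x,\gamma D_a)^2}{1+x}\qquad(|x|\le 1/10).\tag{1}$$

Give each edge a tail value t_e and a head value h_e. The *node inequalities* are:

- at a branch node, Σ_out t_e ≤ Σ_in h_e;
- at the first joint of a, t_{a₂} ≤ μ(h_{a₁});
- at the second joint of a, t_{a₃} ≤ μ⁻¹(h_{a₂}).

For θ ≥ 0, a *θ-solution* is a choice of values in [−1/10, 1/10] that satisfies the node inequalities and has h_e ≤ φ_e(t_e)+θ for every e.

**Lemma 4.**

(a) If the instance is solvable, there is a 0-solution with all values in [0, 2γM] and with h_e = φ_e(t_e).

(b) If there is a 0-solution, the instance is solvable.

(c) If every arc is listed and there is a θ-solution with 21mθ ≤ γ²/25, the instance is solvable.

*Proof.* For (a), let t_{a₁} be γ times the flow on a, and define the other values by equality. By (1), h_{a₃} = t_{a₁}.

For (b) and (c), write x_a = t_{a₁} and x′_a = h_{a₃}. The five maps forming F_a are increasing and 2-Lipschitz on [−1/4, 1/4]. This interval contains all the values, and all intermediate images of x_a. Propagating the errors gives x′_a ≤ F_a(x_a) + (16+4+1)θ. Hence the following quantities are nonnegative:

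- x_a − F_a(x_a), for each arc;
- F_a(x_a) + 21θ − x′_a, for each arc;
- Σ_in x′_a − Σ_out x_a, for each branch node.

Their total is Δ = 21mθ, so each is at most Δ. It also follows that |x_a − x′_a| ≤ Δ.

If θ = 0, then x/γ is a circulation, and it respects the lists by (1). This proves (b).

In case (c), identity (1) gives d_a ∈ γD_a with |x_a − d_a| ≤ √(1.1Δ) ≤ 0.21γ. The imbalance of d at any branch node is at most 3Δ + 0.63γ < γ in absolute value. It is an integer multiple of γ, so it is zero. ∎

## 3. A geometric skeleton

Our polygons consist of a rectangular *room* Ω = [−L,L]×[0,1], with pairwise disjoint pockets attached to its walls.

### 3.1 Beams

A *beam* is a closed convex cone whose apex lies strictly behind the line of a wall. It must meet that line in a nondegenerate segment inside the open wall, called its *window*. The apex and the window span its *base triangle*.

Let ν be the signed distance from the wall line, positive in the room. Write the beam as {A ≥ 0, B ≤ 0}, with A and B affine, and put

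$$T=A/\nu,\qquad H=B/\nu.$$

The boundary rays on A = 0 and B = 0 are the *T-side* and the *H-side*. On the half-plane ν < 0, the pair (T,H) is a projective coordinate system with the apex at (0,0). In particular, it preserves segments and convexity.

Suppose ν(p) < 0 < ν(q). The segment pq crosses the wall line at (ν(q)p − ν(p)q)/(ν(q) − ν(p)). Evaluating A and B at this point gives

$$pq\text{ meets the window}\iff T(p)\le T(q)\ \text{ and }\ H(q)\le H(p).\tag{2}$$

For small ε > 0, the *box* of the beam is the neighbourhood |T|,|H| ≤ 7ε of its apex.

A *chain* Γ is the graph H = ψ(T) of a convex piecewise linear function with slopes in [1/3, 3], contained in [−ε,ε]×[−3ε,3ε]. Let (t₁,h₁) and (t₂,h₂) be its ends, with t₁ < t₂. Let E be the region on or above all its edge lines, in these coordinates.

Let K(Γ) be the convex hull of Γ and the window. Behind the wall,

$$K(\Gamma)=E\cap\{T\le t_2\}\cap\{H\ge h_1\}.\tag{3}$$

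Indeed, the last two conditions define the triangle spanned by the window and the point (t₂,h₁), and E cuts off its tip along Γ. In our polygons, a point of K(Γ) sees a point of the room exactly when the segment between them meets the window.

### 3.2 Layout

Assign the edges a₁ and a₃ to the floor y = 0, and the edges a₂ to the ceiling y = 1. At a branch node, call the only incoming edge or the only outgoing edge the *odd* edge.

Place the nodes at rational points z_v = (x_v,y_v) with 0 < y_v < 1, and draw the edges straight, so that:

1. At each branch node the three edges have distinct positive slopes, and the odd edge has the middle slope.
2. No two nodes share a coordinate, and no three are collinear.
3. The points o_e, where the line of e meets its assigned wall line, are distinct. They also differ from the projections of the joints onto the floor.

Condition 1 is open. It can be met because each joint is adjacent to only one branch node. Conditions 2 and 3 then hold after a generic perturbation. Choose L so that all these points have |x| < L.

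**Edge beams.** For an edge e = (v,w), choose an apex behind the wall, close to o_e and off the line of e. Let the beam of e be the cone from this apex spanned by z_v and z_w.

Moving the apex across the line of e exchanges the upper and lower rays. We can therefore put the tail z_v on the upper ray, which we make the T-side. The head z_w is on the lower ray, the H-side.

Take the apices close enough to the points o_e. Then each beam contains no other node. The base triangles are disjoint and avoid the projections of the joints. The sides through each node have distinct finite slopes, and they satisfy condition 1.

**Stoppers.** At a joint v, the sides of the two edge beams have inward normals (−m₁,1) and (m₂,−1), with m₁ ≠ m₂. Add a thin floor beam, the *stopper* of v. Its T-side is vertical, passes through z_v, and has inward normal (m₁−m₂,0). Choose it to contain no other node, with base triangle disjoint from the others. The three normals at v now sum to zero.

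**Normalization.** Each function A_e or B_e vanishes at exactly one node. We can therefore scale these functions by positive constants separately at each node.

At a branch node v, let σ₁ < σ₂ < σ₃ be the inverse slopes of the three sides, and write σ₂ = λσ₁ + (1−λ)σ₃. The three functions are positive multiples of f_i = (x−x_v) − σ_i(y−y_v). Scale them to λf₁, f₂ and (1−λ)f₃. The odd edge is the middle one, so

$$\sum_{\rm out}A_e=\sum_{\rm in}B_e.\tag{4}$$

At a joint v, both functions restrict to positive multiples of y_v − y on the vertical line through z_v. Scale the restriction to (y_v−y)/(1−y_v) for the floor beam and to (y_v−y)/y_v for the ceiling beam. After division by ν, they become

$$u=\frac{y_v-y}{(1-y_v)\,y}\qquad\text{and}\qquad \frac{y_v-y}{y_v(1-y)}=\mu(u).\tag{5}$$

As y ranges over (0,1), u ranges over (−1,∞).

### 3.3 Three half-planes

Values t_e, h_e define *three half-planes at v*:

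- A_e − t_eν_e ≥ 0 for each outgoing edge;
- h_eν_e − B_e ≥ 0 for each incoming edge;
- at a joint, the half-plane A ≥ 0 of the stopper.

In the interior of the room, the first two conditions read T_e ≥ t_e and H_e ≤ h_e.

**Lemma 5.** For every neighbourhood U of z_v there is η > 0 such that the following holds for all values in [−η,η]. If the node inequality at v holds, the three half-planes cover the plane and have a common point in U. Otherwise they have no common point, and some point of U lies in none of them.

*Proof.* We may assume that U is a disc in the interior of Ω. When all values are zero, the three lines pass through z_v. Their inward normals are pairwise independent and have a positive linear dependence.

For small η, therefore, the three pairwise intersection points lie in U, and suitable positive multiples of the three defining functions sum to a constant c. At the centroid of the three points, each of these multiples equals c/3. So the first conclusion holds if c ≥ 0, and the second holds if c < 0.

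It remains to show that c ≥ 0 is equivalent to the node inequality. At a branch node, (4) shows that the unscaled defining functions sum to y(Σ_in h_e − Σ_out t_e). At the centroid, this sum has the sign of c.

At a joint, c ≥ 0 holds exactly when the two edge half-planes share a point of the vertical line with 0 < y < 1. By (5), at a first joint this means that some u satisfies u ≤ h_{a₁} and μ(u) ≥ t_{a₂}. At a second joint it means that some u satisfies μ(u) ≤ h_{a₂} and u ≥ t_{a₃}. These are the node inequalities. ∎

By continuity, we can fix ε₀ ∈ (0, 1/100] and disjoint discs U_v about the nodes, in the interior of Ω, with the following properties. For every edge beam or stopper, and every q ∈ U_v:

- **(S1)** If z_v is on the T-side, then H(q) < −7ε₀. If z_v is on the H-side, then T(q) > 7ε₀.
- **(S2)** If z_v is outside the beam, then T(q) < −7ε₀ or H(q) > 7ε₀.

We always take ε ≤ ε₀. In case (S2), no point of the box then sees a point of U_v.

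### 3.4 The chains

Each construction below chooses ε and γ with 3γM ≤ ε. The beam of e gets a chain Γ_e, the graph of a function ψ_e on [−ε,ε]. There are two versions.

In the *exact* version, ψ_e = φ_e.

The *rounded* version is used only when every arc is listed. Put δ = ε/⌈2625mε/γ²⌉. Let ψ_e interpolate φ_e(t) + 2δ + δt² linearly between the multiples of δ. Each of these grid points gives a strictly convex vertex. If t⁻ ≤ t < t⁺, where t⁻ and t⁺ are consecutive grid points, then

$$\varphi_e(t)\le\psi_e(t^-)\le\psi_e(t)\le\psi_e(t^+)\le\varphi_e(t)+5\delta.\tag{6}$$

Both versions meet the slope and size requirements for a chain. By the choice of δ, Lemma 4(c) applies with θ = 5δ.

## 4. Guards in the interior

The first polygon has one guard for each node. Make the following choices in order.

1. Choose ε so small that Lemma 5 holds for each U_v with η = ε. Also require that the convex hulls of window and box are disjoint for different beams and lie in |x| < L.
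2. Choose discs U′_v ⊆ U_v about z_v on which |T_e| < ε for outgoing edges and |H_e| < ε for incoming edges.
3. Choose disjoint horizontal strips about the nodes. For each v, add two *locator* beams on the left wall, with disjoint base triangles. Each contains z_v in its interior and stays in the strip of v for x ≤ L. Their intersection lies in U′_v. Thin cones about two nearly horizontal lines through z_v have these properties.
4. Choose η ≤ ε so that, for each v, Lemma 5 holds with U the intersection of its locators. Put γ = η/(3M).

Let P_A be the union of the room, the pockets K(Γ_e), and the base triangles of all stoppers and locators. It is a simple polygon whose only reflex vertices are window endpoints. Let k be the number of nodes.

**Lemma 6.** If the instance is solvable, then k guards see all of P_A. Conversely, the instance is solvable if k guards see the boundary of the exact version, or the vertices of the rounded version.

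*Proof.* Take the values from Lemma 4(a). By Lemma 5, there is a point g_v in both locators of v and in the three half-planes at v. Put a guard there. It sees the room and the base triangles of its locators. If v is a joint, then g_v lies in the stopper by (S1), so it sees that base triangle too.

Let e = (v,w), and let p ∈ K(Γ_e) lie behind the wall. By (2), (3) and (S1), the guard g_v sees p if T_e(p) ≤ t_e, and g_w sees p if H_e(p) ≥ h_e. If the first condition fails, then

$$H_e(p)\ge\psi_e(T_e(p))\ge\varphi_e(t_e)=h_e.$$

So all of P_A is seen.

For the converse, note that the apex of a triangular pocket is seen only from within its beam. Hence each of the k strips contains exactly one guard g_v. This guard lies in both locators of v, and so in U′_v. By (S2), only g_v can see the apex of the stopper of v, so g_v lies in that stopper.

For e = (v,w), put t_e = T_e(g_v) and h_e = H_e(g_w). These values lie in (−ε,ε). The three half-planes at each node have its guard as a common point. By Lemma 5, all node inequalities hold.

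Now consider a point (t,ψ_e(t)) of Γ_e with t > t_e. By (2) and (S2), only g_w can see it. If it is seen, then h_e ≤ ψ_e(t).

In the exact version, let t decrease to t_e. This gives h_e ≤ φ_e(t_e). In the rounded version, take the first grid point t > t_e. Then (6) gives h_e ≤ φ_e(t_e)+5δ. Lemma 4(b) or (c) finishes the proof. ∎

## 5. Targets in the interior

The second polygon exchanges the roles. Guards stand on the chains and must cover the neighbourhoods of the nodes.

### 5.1 Confining a guard to a chain

For a chain Γ with ends (t₁,h₁) and (t₂,h₂), define two points of the box:

$$w_1=(t_1-4\varepsilon,\ h_1-\varepsilon),\qquad w_2=(t_2+\varepsilon,\ h_2+4\varepsilon).$$

Put C_i = conv(Γ ∪ {w_i}) and Q(Γ) = K(Γ) ∪ C₁ ∪ C₂.

**Lemma 7.** Q(Γ) is a simple polygon with two reflex vertices, and each point of Γ sees all of it. When Q(Γ) is attached as a pocket, w_i sees exactly C_i. The boundary points that see both w₁ and w₂ are exactly the points of Γ.

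*Proof.* The slopes of Γ lie in [1/3, 3], so both w_i lie in the interior of E. Thus C_i is bounded by Γ and the two segments from w_i to the ends of Γ.

We have C₁ ⊆ E ∩ {T ≤ t₂}. By (3), C₁ adds to K(Γ) only a triangle with apex w₁, attached along the side H = h₁. Likewise, C₂ adds a triangle with apex w₂ along the side T = t₂. These triangles are disjoint, and each creates one reflex vertex. A point of Γ lies in all three convex parts, so it sees Q(Γ).

Every ray from w_i within its interior angle meets Γ and leaves the polygon there. So w_i sees exactly C_i.

Apart from Γ and the window, the boundary of Q(Γ) lies in {H ≤ h₁} ∪ {T ≥ t₂}. The first set meets C₂ only at an end of Γ. The second meets C₁ only at the other end. This proves the last claim. ∎

### 5.2 Covering the rest of the room

Number the nodes z₁,…,z_ℓ by increasing height. Add the auxiliary points z₀ = (0,0) and z_{ℓ+1} = (0,1). Let κ be the least difference between consecutive heights.

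Choose α > 0 with 2Lα < κ/4. Then choose β ∈ (0,κ/4) so small that each rhombus

$$|y-y_i|+\alpha|x-x_i|<\beta\qquad(1\le i\le \ell)$$

lies in the disc of its node. Put β_i = β for 1 ≤ i ≤ ℓ, and β₀ = β_{ℓ+1} = 0. For 0 ≤ i ≤ ℓ and each sign, define the *mask*

$$W_i^\pm=\{\,y-y_i\pm\alpha(x-x_i)\ge\beta_i,\quad y_{i+1}-y\pm\alpha(x-x_{i+1})\ge\beta_{i+1}\,\}.$$

The mask W_i⁺ is a beam on the left wall, and W_i⁻ is a beam on the right wall. Their base triangles lie in y_i < y < y_{i+1}, so all these triangles are disjoint. No mask contains a node.

The masks cover the room outside the rhombi. To see this, take a point with y_i ≤ y ≤ (y_i+y_{i+1})/2. The second inequality holds for both signs. The first holds for at least one sign, unless the point lies in the rhombus of z_i. The upper half of each gap is symmetric.

### 5.3 The polygon

Choose discs U′_v ⊆ U_v about the nodes, and then ε, so small that:

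- (S2) holds for all masks on U′_v, with ε in place of ε₀;
- the convex hulls of window and box are disjoint for different beams;
- Lemma 5 holds for each U′_v with η = 3ε.

Put γ = ε/(3M). Give every stopper and mask the chain {(t,t) : 0 ≤ t ≤ ε}, which has the apex as an endpoint.

Let P_B be the room together with the pocket Q(Γ) of every edge beam, stopper and mask. It is a simple polygon with four reflex vertices per pocket. Let k be the number of pockets.

**Lemma 8.** The instance is solvable if and only if k boundary guards see all of P_B. In the rounded version, the guards can then be placed at vertices.

*Proof.* Take the values from Lemma 4(a). Put a guard at the apex of each stopper and mask. On Γ_e, put a guard at (t_e,h_e) in the exact version. In the rounded version, use the vertex (t⁻,ψ_e(t⁻)), where t⁻ is the last grid point not exceeding t_e.

All pockets are seen, by Lemma 7. The mask guards see the room outside the discs U_v. By (2), (S1) and (6), each of the three guards associated with v sees all of its half-plane within U_v. These half-planes cover U_v by Lemma 5.

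Conversely, suppose k boundary guards see P_B. By Lemma 7, each pocket contains exactly one guard, and it stands on the chain. Let (t_e,h_e) be the position of the guard on Γ_e.

Suppose the node inequality at v fails. By Lemma 5, some q ∈ U′_v lies in none of the three half-planes. By (2), the guards of the edges at v do not see q. If v is a joint, its stopper guard has T ≥ 0 and does not see q either. All other guards miss q by (S2). This is a contradiction.

The values therefore form a 0-solution in the exact version. By (6), they form a 5δ-solution in the rounded version. Apply Lemma 4. ∎

## 6. Proofs of Theorems 1 and 2

Both polygons have r, k = O(m).

The nodes, beams, discs and the constants ε and η depend only on G, not on M or the lists. They can all be chosen rational, and the requirements on them are first-order statements over the reals. Exhaustive search with Tarski's decision procedure therefore finds them in time bounded by a computable function of m. Below, g denotes a suitable computable function.

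An exact chain has O(|D_a|) vertices, or two vertices if its function is linear. A rounded chain has at most g(m)M² vertices. All coordinates have g(m) + O(log M) bits. Once the data depending on G are known, the polygons are computed in time polynomial in their size.

**Proof of Theorem 1.** Binary CSP parameterized by the number j of constraints contains Clique, so it is W[1]-hard. Under ETH it has no f(j)q^{o(j/log j)} algorithm. This is Marx's lower bound for multicoloured subgraph isomorphism with j pattern edges [9].

Use Family II with rounded chains. This gives r = O(j) and N ≤ g(j)q^{O(1)}. Lemma 6 gives a reduction to Point-Vertex, Point-Boundary and Point-Point. Lemma 8 gives a reduction to Vertex-Point and Boundary-Point. ∎

**Proof of Theorem 2.** Under ETH there is c > 0 such that Subset Sum with s integers of O(s) bits has no O(2^{cs}) algorithm. This follows from the sparsification lemma [8] and the textbook reduction from 3-SAT [4, §34.5].

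Fix j and use Family I with exact chains. Lemmas 6 and 8 give equivalent instances of the three problems, with r, k = O(j) and N ≤ g(j)2^{s/j}s^{O(1)}.

An algorithm with exponent o(r) or o(k) would solve Subset Sum in time 2^{c_j s} times a polynomial in s depending on j, where c_j → 0 as j → ∞. A sufficiently large constant j contradicts ETH. ∎

## 7. The algorithm for Boundary-Boundary

### 7.1 Eliminating variables

In this section, a *number* is a real algebraic number of degree at most two. It is stored as an integer polynomial and a choice of root. Möbius maps have integer coefficients.

Möbius maps send numbers to numbers, away from their poles. Two distinct maps agree at no more than two points, and these points are numbers. Comparing numbers, and composing, inverting, evaluating or equating maps, takes polynomial time. Each such operation multiplies the maximum bit length by at most a constant.

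A relation R ⊆ ℝ² is *monotone* if, after possibly negating either coordinate, its fibres R_x = {y : (x,y) ∈ R} are downward closed and grow with x. The choices of signs give four *orientations*.

The relation has *size* at most s if ℝ is cut at numbers into at most s points and open intervals of the following kind. On each, either R_x = {y < f(x)} throughout or R_x = {y ≤ f(x)} throughout. The *threshold* f is a constant (a number or ±∞) or an increasing Möbius map with no pole there.

**Lemma 9.** Consider v real variables, each restricted to a union of at most s intervals whose finite endpoints are numbers. For each pair of variables and each orientation, impose at most one monotone relation of size at most s. If all bit lengths are at most b, feasibility can be decided in time 2^{O(v)}(s+b)^{O(1)}.

*Proof.* We use four operations. Each takes polynomial time, turns inputs of size s into an output of size O(s), and multiplies bit lengths by O(1).

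1. *Swapping coordinates.* Möbius pieces are inverted, and constant pieces and jumps exchange roles.
2. *Intersecting two relations of the same orientation.* Overlay the partitions and cut where the thresholds cross.
3. *Restricting to the diagonal.* Each piece contributes O(1) intervals.
4. *Composing through a domain D.* Given R and S with growing, downward closed fibres, form the relation whose fibre at y is the union of the S_x over x ∈ D ∩ R_y.

For the fourth operation we use the counting argument of [11]. Cut the x-axis at the breakpoints of D and S. Cut the y-axis at the breakpoints of R, and at the preimages of the x-cuts under the Möbius pieces of R. By monotonicity these pieces have disjoint ranges, so there are O(s) cuts in total.

On each resulting cell the new fibre is constant, with one exception. The exception occurs when R has a Möbius threshold f that maps the cell into an interval of D on which S has a Möbius threshold g. The new threshold is then g∘f, and it is non-strict exactly when both are. Each new finite constant is a value or one-sided limit of the threshold of S at a number or at infinity. This proves the bounds for the fourth operation.

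Now fill in missing relations by ℝ², and eliminate a variable x with domain D. Once the other variables are fixed, each constraint on x confines it to a downward closed or an upward closed set. The sets of each kind are nested. So a feasible x exists if and only if every pair of sets of opposite kinds has a common point in D.

By operations 1 and 4, each such condition is a monotone relation on two remaining variables. If the two variables coincide, use operation 3 and intersect the result with that variable's domain. Otherwise merge it with the existing relation by operation 2.

Each variable and each pair receives O(1) new conditions. One elimination therefore multiplies sizes and bit lengths by O(1). After v−1 eliminations, test whether the last domain is empty. ∎

### 7.2 Boundary visibility is monotone

The next lemma is the familiar blocking-vertex property (compare [6]). We include a proof that allows degenerate positions.

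**Lemma 10.** Suppose p, q ∈ ∂P do not see each other. Then there is a reflex vertex v ∉ {p,q} with the following property. On the boundary arc from p to q through v, no point of [p,v) sees a point of (v,q].

*Proof.* The shortest path from p to q in P bends at some reflex vertex v. The exterior angle at v lies within the angle, smaller than π, between the two path edges.

Choose a line through v that has both path edges strictly on one side and contains no other vertex of P. Follow it from v in both directions to the first boundary points u and u′. Then uu′ is a maximal segment in P. The shortest path meets it only at v, since otherwise the path could be shortened.

The chords vu and vu′ cut P into three parts. The points p and q lie in the two outer parts, one in each. Near v, both outer parts lie on the same side of the line.

A segment in P from [p,v) to (v,q] must meet both chords. It cannot lie on the line, because uu′ is maximal. So it crosses the line at v, passing directly from one outer part to the other. This is impossible, as both are on the same side. ∎

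Assume r ≥ 2. Parameterize ∂P counterclockwise by [0,n), starting at a reflex vertex and using one unit interval affinely for each edge. The *pieces* of ∂P are the r reflex vertices and the r open arcs between them. For pieces I and J, possibly equal, let V ⊆ I×J be the visibility relation.

**Lemma 11.** Every fibre V_x is an interval that is closed in J. The relation V is the intersection of I×J with two monotone relations of different orientations. These relations can be computed in polynomial time. So can the sets of x for which V_x is nonempty, has infimum inf J, or has supremum sup J.

*Proof.* Define the monotone relations

$$V^+=\{(x,y):\exists (x',y')\in V,\ x'\le x,\ y'\ge y\},$$
$$V^-=\{(x,y):\exists (x',y')\in V,\ x'\ge x,\ y'\le y\}.$$

Both contain V. Let (x,y) ∈ (I×J)∖V, and take v from Lemma 10. This vertex belongs to neither I nor J. If v lies on the counterclockwise arc from x to y, the lemma gives (x,y) ∉ V⁻. Otherwise it gives (x,y) ∉ V⁺.

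Hence V = (I×J) ∩ V⁺ ∩ V⁻, and the fibres of V are intervals. They are closed in J because P is closed.

Visibility between two boundary points is determined by the edges containing them and by the orientations of all triples among these points and the vertices. On a fixed pair of edges, each orientation is the sign of a rational polynomial axy+bx+cy+d. Each nontrivial zero set is a Möbius graph or a union of axis-parallel lines.

Take these polynomially many curves, together with the integer grid lines in [0,n]². Cut I at all vertical lines, poles and crossings. Over each cell, V_x is either empty or has fixed constant or Möbius endpoints, each included throughout or excluded throughout. Testing sample points determines this description.

The three required sets can be read off from it. A running maximum of the upper endpoints, from left to right, gives V⁺. A running minimum of the lower endpoints, from right to left, gives V⁻. ∎

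### 7.3 Proof of Theorem 3

The cases r ≤ 1 and k ≥ r are trivial, so assume otherwise. Enumerate all choices of:

- a piece for each of the guards x₁,…,x_k, which may coincide;
- a guard for each reflex vertex;
- a nonempty sequence i₁,…,i_ℓ of distinct guard indices for each open arc J.

There are r^{O(r²)} choices. For each choice, require every guard to lie in its piece and to see its assigned reflex vertices. For each open arc J, introduce variables y₁,…,y_{ℓ−1} ∈ J, and require that:

- guards i_j and i_{j+1} both see y_j, for 1 ≤ j < ℓ;
- the interval of J seen by guard i₁ has infimum inf J;
- the interval of J seen by guard i_ℓ has supremum sup J.

If these conditions hold, consecutive intervals meet. Their union is then an interval with the same ends as J, so it equals J. Hence the whole boundary is seen.

Conversely, suppose k boundary guards see the boundary. Their nonempty visible intervals are closed in J and cover the connected set J. So their intersection graph is connected. One interval has infimum inf J, and one has supremum sup J. A simple path between these two gives the required sequence and the points y_j.

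By Lemma 11, each choice yields a system as in Lemma 9, with O(r²) variables and with sizes and bit lengths polynomial in N. It is decided in time 2^{O(r²)}N^{O(1)}. The total time is r^{O(r²)}N^{O(1)}. ∎
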